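\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\DC}{\mathbb{DC}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\para}[1]{\medskip\noindent\textsc{#1.}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\hull}{hull}

\title{Deformation cones of simple and tame hypergraphic polytopes}
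\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the facets of the deformation cone of every simple hypergraphic polytope, and more generally of the polytope of every tame hypergraph. This class contains the nestohedra and the graphical zonotopes, whose facets were known, as well as the multiplihedra, the constrainahedra, and the polytopes of linear and of cyclic interval hypergraphs. For arbitrary hypergraphs, we characterize the simplicial deformation cones, and we prove that recognizing the facets is coNP-complete, already when all hyperedges have at most three nodes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

A polytope $Q$ is a \defn{deformation} of a polytope $P$ if the normal fan of $P$ refines that of $Q$, or equivalently if some dilate of $P$ has $Q$ as a Minkowski summand~\cite{She63, McM73}. Minkowski sums and dilations turn the set of deformations of $P$ into a polyhedral cone, the \defn{deformation cone} $\DC(P)$. Each edge of $P$ gives a valid inequality on the linear span of this cone, and together these inequalities define it. Many of them are usually redundant, and the problem is to single out the facets.

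For the permutahedron, $\DC(P)$ is the cone of submodular functions~\cite{Edm70, Pos09}. This paper concerns the faces of this cone that come from hypergraphs. A \defn{hypergraph} $H$ on a finite set $V$ of \defn{nodes} is a family of subsets of $V$ of size at least two, its \defn{hyperedges}. Its \defn{hypergraphic polytope}~\cite{Pos09, BBM19} is the Minkowski sum $\triangle_H := \sum_{U \in H} \triangle_U$ of the simplices $\triangle_U := \conv\set{e_u}{u \in U}$. Building sets give the \defn{nestohedra}~\cite{Pos09, FS05}, which are simple, and graphs give the \defn{graphical zonotopes}.

A.~Padrol, V.~Pilaud and G.~Poullot found the facets of $\DC(\triangle_H)$ for nestohedra in~\cite{PPP23} and for graphical zonotopes in~\cite{PPP25}. For arbitrary $H$, they obtained a basis of the linear span of $\DC(\triangle_H)$ in~\cite{PPP22}. The case of interval hypergraphs reduces to that of the associahedron, whose deformation cone is simplicial, see~\cite{BGP26}. To our knowledge, no facet description was available for other general classes of hypergraphs, in particular for simple hypergraphic polytopes.

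We use the basis of~\cite{PPP22}. A \defn{clique} of $H$ is a set $K$ of at least two nodes, any two of which lie in a hyperedge contained in $K$. Let $\K$ be the set of cliques, and abbreviate $\{u,v\}$ to $uv$. Up to translation, the deformations of $\triangle_H$ are the signed Minkowski sums $\sum_{K \in \K} y_K \triangle_K$ satisfying
\begin{equation}
\label{eq:edge}
\sum_{K \in \K, \; uv \subseteq K \subseteq S} y_K \ge 0
\end{equation}
for all \defn{frames} $(uv,S)$, meaning that $uv \subseteq U \subseteq S$ for some hyperedge $U$. The intersection of all these hyperedges $U$ is the \defn{hull} of $uv$ in $S$. The \defn{maximal hulls} of a clique $K$ are the inclusion maximal sets among the hulls in $K$ of the pairs of nodes of $K$.

The only obstruction to a short list of facets turns out to involve four nodes. A \defn{diamond} of a set $S \subseteq V$ is a quadruple $(u,v,p,q)$ of distinct nodes of $S$ such that
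\begin{enumerate}[(D1)]
\item each of $uv$, $up$, $uq$, $vp$, $vq$ is the trace $U \cap \{u,v,p,q\}$ of some hyperedge $U \subseteq S$,
\item every hyperedge $U \subseteq S$ containing $pq$ contains $uv$.
\end{enumerate}
We say that $H$ is \defn{diamond-free} if no subset of $V$ has a diamond. We treat this case first (Section~\ref{sec:diamondFree}). It already contains the main theorem of~\cite{PPP23}.

\begin{theorem*}[Lemma~\ref{lem:simple} and Theorem~\ref{thm:diamondFree}]
If $H$ is diamond-free, in particular if $\triangle_H$ is simple, then an irredundant facet description of $\DC(\triangle_H)$ is given by the inequalities
\[
\sum_{L \in \K, \; A \subseteq L \subseteq K} y_L \ge 0 \qquad \text{for each clique $K$ and each maximal hull $A$ of $K$.}
\]
\end{theorem*}

Graphs can have diamonds, but these are harmless (Section~\ref{sec:arbitrary}). The \defn{$2$-blocks} of $H$ are the members of the smallest family that contains $H$ and contains the union of any two of its members sharing at least two nodes. We say that $H$ is \defn{tame} if no $2$-block has a diamond. A frame $(uv,S)$ is \defn{maximal} if some clique $K \subseteq S$ contains all hyperedges $U$ with $uv \subseteq U \subseteq S$, and the hull of $uv$ in $K$ is a maximal hull of $K$. Our main result contains the facet descriptions of both~\cite{PPP23} and~\cite{PPP25}.

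\begin{theorem*}[Theorem~\ref{thm:main}]
For any hypergraph $H$, the inequality~\eqref{eq:edge} of a maximal frame defines a facet of $\DC(\triangle_H)$. If $H$ is tame, there are no other facets.
\end{theorem*}

Diamond-free hypergraphs and linear hypergraphs are tame, and tameness is preserved by the shuffle operation of F.~Chapoton and V.~Pilaud~\cite{CP24}. We deduce closed formulas for the numbers of facets of the deformation cones of all multiplihedra and constrainahedra (Corollary~\ref{coro:shuffle}). Without any assumption on $H$, we also prove that $\DC(\triangle_H)$ is simplicial if and only if every clique $K$ has two nodes lying in no hyperedge strictly contained in $K$ (Theorem~\ref{thm:simplicial}).

We do not describe all facets for the hypergraphs that are not tame. Section~\ref{sec:hardness} shows that no description with efficiently checkable certificates covers all hypergraphs, unless $\mathrm{NP} = \mathrm{coNP}$. The difficulty appears as soon as graphs are replaced by hypergraphs with hyperedges of size three.

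\begin{theorem*}[Theorem~\ref{thm:hardness}]
Deciding whether the inequality~\eqref{eq:edge} of a given frame defines a facet of $\DC(\triangle_H)$ is coNP-hard, even when all hyperedges have at most three nodes and the number of cliques is polynomial in $|V|$.
\end{theorem*}

\section{Geometric preliminaries}
\label{sec:preliminaries}

This section derives the redundant description~\eqref{eq:edge} and turns the search for facets into a question on families of cliques.

\subsection{Deformed permutahedra}

A \defn{deformed permutahedron} is a polytope $Q \subset \R^V$ whose normal fan coarsens the braid fan. For $S \subseteq V$, let $z_S := \min_{x \in Q} \sum_{s \in S} x_s$. By M\"obius inversion, there are unique numbers $y_K$, for $\varnothing \ne K \subseteq V$, such that $z_S = \sum_{K \subseteq S} y_K$ for all $S$. For distinct $u,v \in S$, let
\[
\ell_{uv,S}(y) := z_S - z_{S \ssm \{u\}} - z_{S \ssm \{v\}} + z_{S \ssm uv} = \sum_{uv \subseteq K \subseteq S} y_K .
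\]
The next statement is the classical correspondence with supermodular functions~\cite{Edm70, Pos09, PRW08}, written in the coordinates $y$ as in~\cite{ABD10, JR22}.

\begin{proposition}
\label{prop:supermodular}
The map $Q \mapsto y$ is a bijection from the deformed permutahedra in $\R^V$ to the vectors $y$ such that $\ell_{uv,S}(y) \ge 0$ for all $uv \subseteq S \subseteq V$. It commutes with Minkowski sums and dilations, and it sends $\triangle_U$ to the basis vector indexed by $U$.
\end{proposition}

We therefore write $Q = \sum_K y_K \triangle_K$. The coordinates $y_K$ with $|K| = 1$ account for translations, and we ignore them from now on.

\subsection{Deformations of hypergraphic polytopes}

Fix a hypergraph $H$ on $V$, with set of cliques $\K$. Note that every hyperedge is a clique. The linear span in the next statement was found in~\cite{PPP22}. We include a proof for completeness.

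\begin{proposition}
\label{prop:redundant}
Modulo translations, $\DC(\triangle_H)$ is the cone of $\R^\K$ defined by the inequalities~\eqref{eq:edge} for all frames $(uv,S)$.
\end{proposition}

\begin{proof}
A polytope $Q$ is a deformation of $\triangle_H$ if and only if $\lambda \triangle_H = Q + Q'$ for some $\lambda > 0$ and some polytope $Q'$. Both $Q$ and $Q'$ are then deformed permutahedra. The value of $\ell_{uv,S}$ at $\triangle_H$ is the number of hyperedges $U$ with $uv \subseteq U \subseteq S$. By Proposition~\ref{prop:supermodular}, the deformations of $\triangle_H$ thus correspond to the vectors $y$ with $\ell_{uv,S}(y) \ge 0$ if $(uv,S)$ is a frame and $\ell_{uv,S}(y) = 0$ otherwise.

It remains to see that these equations hold if and only if $y_K = 0$ for all $K \notin \K$ with $|K| \ge 2$. If $(uv,S)$ is not a frame, no set $K$ with $uv \subseteq K \subseteq S$ is a clique, which gives one direction. Conversely, if $K \notin \K$, there is $uv \subseteq K$ such that $(uv,K)$ is not a frame. Then $\ell_{uv,S}(y) = 0$ for all $uv \subseteq S \subseteq K$, and induction on $|S|$ gives $y_S = 0$ for all these $S$.
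\end{proof}

\subsection{Supports and extremal frames}

For distinct nodes $u,v$ and $S \subseteq V$, let
\[
\I(uv,S) := \set{K \in \K}{uv \subseteq K \subseteq S}.
\]
Each member of $\I(uv,S)$ contains a hyperedge that is itself a member of $\I(uv,S)$. In particular, $\I(uv,S)$ is non-empty exactly when $(uv,S)$ is a frame, and we then call it the \defn{support} of the frame. The intersection of the members of the support is the hull $\hull_S(uv)$. Their union is the \defn{span} of the frame. Replacing $S$ by the span does not change the support, and
\[
\I(uv,S) = \set{K \in \K}{\hull_S(uv) \subseteq K \subseteq S}.
\]
This has two consequences:
\begin{itemize}
\item two frames give the same inequality if and only if they have the same hull and the same span,
\item for a clique $K$, the hull $\hull_K(uv)$ is maximal if and only if $\I(uv,K)$ is inclusion minimal among the supports $\I(pq,K)$ for $pq \subseteq K$.
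\end{itemize}

A frame, or its support, is \defn{extremal} if its inequality~\eqref{eq:edge} defines a facet of $\DC(\triangle_H)$. The words frame, extremal and maximal are adapted from~\cite{PPP23}, and our supports play the role of the sets $\alpha(B,B',P)$ used there.

Let $\chi_\I \in \R^\K$ be the characteristic vector of $\I \subseteq \K$. A \defn{decomposition} of a support $\I$ is an identity $\chi_\I = \sum_j \lambda_j \chi_{\J_j}$, where the \defn{parts} $\J_j$ are supports and the \defn{weights} $\lambda_j$ are positive. All parts are then contained in $\I$, and the parts containing any given member of $\I$ have total weight $1$.

\begin{lemma}
\label{lem:dual}
If a support $\I$ is extremal, then all parts of all its decompositions are equal to $\I$. Otherwise, it has a decomposition whose parts are all strictly contained in $\I$.
\end{lemma}

\begin{proof}
The cone of Proposition~\ref{prop:redundant} contains the positive orthant, so it is full-dimensional. Its facets thus correspond to the rays of its dual cone, which is pointed and generated by the vectors $\chi_\J$ of all supports $\J$. The statement follows since distinct supports have non-proportional characteristic vectors.
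\end{proof}

In particular, if an extremal support is a disjoint union of sets of the form $\I(pq,T)$, then it equals one of them and the others are empty.

\section{Deformation cones of diamond-free hypergraphs}
\label{sec:diamondFree}

This section contains the case of simple hypergraphic polytopes. Its two main ingredients, Lemma~\ref{lem:maximalHull} and Proposition~\ref{prop:dichotomy}, hold for all hypergraphs and are used again in Section~\ref{sec:arbitrary}.

\subsection{Diamonds}

Diamonds were defined by conditions (D1) and (D2) in the introduction. They force a non-simple face of dimension three.

\begin{lemma}
\label{lem:simple}
If $\triangle_H$ is simple, then $H$ is diamond-free.
\end{lemma}

\begin{proof}
Let $(u,v,p,q)$ be a diamond of $S$, and let $D := \{u,v,p,q\}$. Choose $c \in \R^V$ which vanishes on $D$, takes distinct negative values on $S \ssm D$, and takes distinct positive values on $V \ssm S$. The face of $\triangle_U$ maximizing $c$ is $\triangle_{U \cap D}$ if $U \subseteq S$ and $U \cap D \ne \varnothing$, and is a point otherwise. Hence $\triangle_H$ has a face which is a translate of $F := \sum \triangle_{U \cap D} \subset \R^D$, where the sum runs over the hyperedges $U \subseteq S$ with $|U \cap D| \ge 2$.

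By (D1), $F$ has dimension $3$. By (D1) and (D2), the traces $U \cap D$ in this sum that avoid $u$ are exactly $vp$ and $vq$. Select $e_u$ in each summand containing it, $e_p$ in $\triangle_{vp}$, and $e_q$ in $\triangle_{vq}$. This gives a vertex of $F$ with normal cone $\set{x \in \R^D}{x_u \ge x_p \ge x_v \text{ and } x_u \ge x_q \ge x_v}$. This cone has four facets, so $F$ is not simple, and neither is $\triangle_H$.
\end{proof}

\begin{example}
\label{exm:diamondFree}
The following hypergraphs are diamond-free.
\begin{enumerate}[(i)]
\item The non-singleton blocks of a \defn{building set}, that is, of a family of non-empty sets containing all singletons and closed under unions of intersecting members. Indeed, the union of two blocks with traces $up$ and $uq$ violates (D2).
\item The \defn{cyclic interval hypergraphs}, whose hyperedges are intervals of a cyclic order on $V$. Indeed, only four pairs of a $4$-set are traces of cyclic intervals.
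\end{enumerate}
See~\cite{BGP26} for simple hypergraphic polytopes which are not nestohedra.
\end{example}

\subsection{Facets for diamond-free hypergraphs}

We first exhibit facets attached to each clique.

\begin{lemma}
\label{lem:maximalHull}
For any hypergraph $H$, if $K$ is a clique and $\hull_K(uv)$ is a maximal hull of $K$, then the frame $(uv,K)$ is extremal.
\end{lemma}

\begin{proof}
Otherwise, $\I(uv,K)$ has a decomposition into strictly smaller parts. One of them, say $\I(pq,T)$, contains $K$. Then $pq \subseteq K \subseteq T$, so that $\I(pq,K) \subseteq \I(pq,T) \subsetneq \I(uv,K)$. This contradicts the maximality of $\hull_K(uv)$.
\end{proof}

Any other facet produces a diamond.

\begin{proposition}
\label{prop:dichotomy}
For any hypergraph $H$, let $(uv,S)$ be an extremal frame with span $S$. Then at least one of the following holds:
\begin{enumerate}[(i)]
\item $S$ is a clique and $\hull_S(uv)$ is a maximal hull of $S$,
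\item $S$ has a diamond of the form $(u,v,p,q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\I := \I(uv,S)$. We first show that, for distinct $a,b,c \in S$,
\begin{equation}
\label{eq:rule}
\I(ab,S) = \I \quad \text{and} \quad \I(ac,S) \subseteq \I \qquad \Longrightarrow \qquad \I(ac,S) = \I.
\end{equation}
Under these assumptions, $\I(ac,S)$ is the set of members of $\I$ containing $c$. It is non-empty since $S$ is the span, and $\I = \I(ac,S) \sqcup \I(ab, S \ssm \{c\})$. Thus~\eqref{eq:rule} follows from the extremality of $\I$.

Assume now that (i) fails. Then there is a pair $pq \subseteq S$ with
\[
\I(pq,S) \subsetneq \I.
\]
Indeed, if $S$ is not a clique, take a pair with $\I(pq,S) = \varnothing$, and otherwise take a pair whose hull strictly contains $\hull_S(uv)$. We have $pq \ne uv$, and~\eqref{eq:rule} shows that $pq$ and $uv$ cannot share exactly one node. So $u,v,p,q$ are distinct. Condition (D2) holds since $\I(pq,S) \subseteq \I$. We now check (D1).

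Suppose that $\I(up,S) \subseteq \I$. Applying~\eqref{eq:rule} to $(a,b,c) = (u,v,p)$ gives $\I(up,S) = \I$. Applying it then to $(a,b,c) = (p,u,q)$ gives $\I(pq,S) = \I$, a contradiction. Hence some clique contained in $S$ contains $up$ and avoids $v$, and so does some hyperedge. This hyperedge avoids $q$ by (D2), so its trace is $up$. By symmetry, $uq$, $vp$ and $vq$ are traces as well.

Suppose finally that $uv$ is not a trace. Then $\I(uv, S \ssm pq)$ is empty, so each member of $\I$ contains $p$ only, $q$ only, or both. This reads
\[
\I = \I(uv, S \ssm \{q\}) \sqcup \I(uv, S \ssm \{p\}) \sqcup \I(pq,S).
\]
The first two sets differ from $\I$ since $S$ is the span, and the third one by the choice of $pq$. This contradicts the extremality of $\I$. So $(u,v,p,q)$ is a diamond of $S$.
\end{proof}

\begin{theorem}
\label{thm:diamondFree}
If $H$ is diamond-free, then the inequalities
\[
\sum_{L \in \K, \; A \subseteq L \subseteq K} y_L \ge 0,
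\]
for each clique $K$ and each maximal hull $A$ of $K$, form an irredundant facet description of $\DC(\triangle_H)$.
\end{theorem}

\begin{proof}
These inequalities define facets by Lemma~\ref{lem:maximalHull}. They are pairwise distinct, since $A$ and $K$ are the hull and the span of the corresponding frame. Any facet is defined by a frame $(uv,S)$ with span $S$, so it is in the list by Proposition~\ref{prop:dichotomy}.
\end{proof}

\begin{example}
The hypergraph $\{12, 13, 23, 1234, 1235\}$ is diamond-free, since $4$ and $5$ each lie in a single hyperedge. Its only clique which is not a hyperedge is $123$. Its deformation cone has dimension $6$ modulo translations, and has $8$ facets: $y_{1234} \ge 0$, $y_{1235} \ge 0$, and $y_{ij} \ge 0$ and $y_{ij} + y_{123} \ge 0$ for $ij \subset 123$.
\end{example}

\subsection{Nestohedra}
\label{subsec:nestohedra}

We check that Theorem~\ref{thm:diamondFree} specializes to the main result of~\cite{PPP23}. Let $H$ consist of the non-singleton blocks of a building set $\B$. A clique is a union of blocks through any one of its nodes, so $\K = H$. Fix $P \in H$, and let $\mu(P)$ be the set of maximal blocks strictly contained in $P$. These are either pairwise disjoint, in which case $P$ is called \defn{elementary}, or pairwise intersecting~\cite[Sect.~3.1]{PPP23}.

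If $P$ is elementary, two nodes in distinct blocks of $\mu(P)$ have hull $P$. This is the only maximal hull, and the facet is $y_P \ge 0$, that is, $z_P \ge \sum_{B \in \mu(P)} z_B$.

Otherwise, any two blocks $B \ne B'$ of $\mu(P)$ have union $P$. Moreover, a block contained in $P$ that meets both $B$ and $P \ssm B$ contains $P \ssm B$. Hence, for $u \in P \ssm B$ and $v \in P \ssm B'$,
\[
\I(uv,P) = \set{C \in \B}{C \subseteq P, \; C \not\subseteq B, \; C \not\subseteq B'}.
\]
This support meets $\mu(P)$ in $\mu(P) \ssm \{B,B'\}$, so distinct pairs $\{B,B'\}$ give incomparable supports.

Conversely, assume that $\I(uv,P)$ is minimal. Let $B \in \mu(P)$ contain the largest block through $v$ inside $P \ssm \{u\}$, and let $w \in P \ssm B$. If $u \in B$, then $\I(vw,P) \subseteq \I(uv,P) \ssm \{B\} \subsetneq \I(uv,P)$, which is impossible. So $v \in B$ and $u \notin B$. Symmetrically, some $B' \in \mu(P)$ has $u \in B'$ and $v \notin B'$. The minimal supports are therefore exactly those above, and the facets are
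\[
z_P + \sum_{C} z_C \ge z_B + z_{B'} \qquad \text{for } B \ne B' \text{ in } \mu(P),
\]
where $C$ ranges over the maximal blocks contained in $B \cap B'$. Setting $h := -z$ gives the inequalities of~\cite{PPP23}.

\section{Deformation cones of arbitrary hypergraphs}
\label{sec:arbitrary}

We now allow diamonds. We show that the extremality of a frame is decided inside a single $2$-block, so that only the diamonds of the $2$-blocks matter.

\subsection{Cores and $2$-blocks}

A \defn{core} of a frame $(uv,S)$ is a subset $R \subseteq S$ containing all hyperedges $U$ with $uv \subseteq U \subseteq S$. Then $(uv,R)$ is a frame, and all its cores are cores of $(uv,S)$. The span is a core. Another core is the union of all $2$-blocks $B$ with $uv \subseteq B \subseteq S$. It is itself a $2$-block, which we call the \defn{$2$-block of the frame}.

\begin{lemma}
\label{lem:up}
If $R$ is a core of $(uv,S)$ and $(uv,R)$ is extremal, then $(uv,S)$ is extremal.
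\end{lemma}

\begin{proof}
Consider a decomposition of $\I := \I(uv,S)$, with parts $\J_j = \I(p_jq_j, T_j)$ and weights $\lambda_j$. Each $\J_j$ contains a hyperedge. This hyperedge belongs to $\I$, so it is contained in $R$. Hence all $(p_jq_j, T_j \cap R)$ are frames. Keeping only the coordinates indexed by cliques contained in $R$, we obtain a decomposition of $\I(uv,R)$ with parts $\I(p_jq_j, T_j \cap R)$ and the same weights. By Lemma~\ref{lem:dual}, all these parts equal $\I(uv,R)$, so that $\sum_j \lambda_j = 1$. Each member of $\I$ must then belong to all $\J_j$. Thus all $\J_j$ equal $\I$, and $\I$ is extremal by Lemma~\ref{lem:dual}.
\end{proof}

\begin{lemma}
\label{lem:down}
If $P$ is the $2$-block of an extremal frame $(uv,S)$, then $(uv,P)$ is extremal.
\end{lemma}

\begin{proof}
Let $U \subseteq S$ be a hyperedge with $|U \cap P| \ge 2$. Then $U \cup P$ is a $2$-block, so $U \subseteq P$. It follows that $K \cap P$ is a clique for any clique $K \subseteq S$ with $|K \cap P| \ge 2$. For $T \subseteq P$, let $T^+ := T \cup (S \ssm P)$. For $pq \subseteq T \subseteq P$ and any clique $K \subseteq S$, we obtain
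\begin{equation}
\label{eq:lift}
K \in \I(pq, T^+) \iff K \cap P \in \I(pq,T).
\end{equation}

Consider a decomposition of $\I(uv,P)$ with parts $\I(p_jq_j,T_j)$. Replacing each $T_j$ by the span, we can assume that $T_j \subseteq P$. Since $P^+ = S$, it follows from~\eqref{eq:lift} that the supports $\I(p_jq_j,T_j^+)$, with the same weights, decompose $\I(uv,S)$. They are thus all equal to $\I(uv,S)$. Keeping only the cliques contained in $P$ gives $\I(p_jq_j,T_j) = \I(uv,P)$ for all $j$, and we conclude by Lemma~\ref{lem:dual}.
\end{proof}

\subsection{Facets for tame hypergraphs}

We restate the two definitions of the introduction in this language.

\begin{definition}
A frame $(uv,S)$ is \defn{maximal} if it has a core $K$ such that $K$ is a clique and $\hull_K(uv)$ is a maximal hull of $K$. A hypergraph is \defn{tame} if none of its $2$-blocks has a diamond.
\end{definition}

\begin{theorem}
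\label{thm:main}
Let $H$ be any hypergraph. Every maximal frame is extremal. If a frame $(uv,S)$ is extremal but not maximal, then some $2$-block contained in $S$ has a diamond $(u,v,p,q)$. In particular, if $H$ is tame, the extremal frames are exactly the maximal ones.
\end{theorem}

\begin{proof}
There are two directions.

\para{Maximal $\Rightarrow$ extremal}
Let $K$ be a core witnessing that $(uv,S)$ is maximal. Then $(uv,K)$ is extremal by Lemma~\ref{lem:maximalHull}, hence so is $(uv,S)$ by Lemma~\ref{lem:up}.

\para{Extremal $\Rightarrow$ maximal or diamond}
Let $(uv,S)$ be extremal. Among its cores $K$ such that $(uv,K)$ is extremal, choose one that is inclusion minimal. The span of $(uv,K)$ is again such a core, as it gives the same support. So is the $2$-block of $(uv,K)$, by Lemma~\ref{lem:down}. By minimality, $K$ is the span of $(uv,K)$ and is a $2$-block. We apply Proposition~\ref{prop:dichotomy} to $(uv,K)$. In case~(i), the frame $(uv,S)$ is maximal. In case~(ii), the $2$-block $K$ has a diamond $(u,v,p,q)$.
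\end{proof}

\begin{corollary}
\label{coro:facets}
If $H$ is tame, an irredundant facet description of $\DC(\triangle_H)$ is given by the inequalities
\[
\sum_{L \in \K, \; A \subseteq L \subseteq T} y_L \ge 0,
\]
for all distinct pairs $(A,T)$ formed by the hull and the span of a maximal frame. Whether a given frame is extremal can be decided in time polynomial in $|V| + |\K|$ from the lists of hyperedges and cliques.
\end{corollary}

\begin{example}
Neither hypothesis can be dropped from Theorems~\ref{thm:diamondFree} and~\ref{thm:main}. Let $D := \{u,v,p,q\}$ and $H := \{uv, up, uq, vp, vq\}$. This graph is tame but not diamond-free. The frame $(uv,D)$ is maximal, with core $uv$. It gives the facet $y_{uv} + y_{uvp} + y_{uvq} \ge 0$, whose span is not a clique.

The hypergraph $H \cup \{D\}$ is not tame. The frame $(uv,D)$ now has support $\I = \{uv, uvp, uvq, D\}$. It is not maximal, since its only core is $D$ and $\I(pq,D) = \{D\}$. It is nevertheless extremal. Indeed, all pairs of $uvp$ are hyperedges, so in a decomposition of $\I$ each part containing $uvp$ contains $uv$. Comparing total weights, each part containing $uv$ contains $uvp$. It contains $uvq$ by symmetry, so it is $\I$.
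\end{example}

\subsection{Linear hypergraphs and shuffles}

A hypergraph is \defn{linear} if two distinct hyperedges share at most one node. Its $2$-blocks are its hyperedges, and none of them contains another one, so it is tame.

\begin{corollary}
If $H$ is linear, all frames are extremal. The facets of $\DC(\triangle_H)$ are in bijection with the pairs $(U,T)$, where $U$ is a hyperedge and $T$ is a non-empty union of cliques containing $U$.
\end{corollary}

\begin{proof}
Given a frame $(uv,S)$, the unique hyperedge $U$ containing $uv$ is its hull and is a core. All hulls of the clique $U$ equal $U$, so the frame is maximal. The spans of the frames with hull $U$ are exactly the non-empty unions of cliques containing $U$.
\end{proof}

For a graph, $T \ssm uv$ is an arbitrary set of common neighbors of $u$ and $v$, and we recover the facets found in~\cite{PPP25}.

For hypergraphs $H_1$ and $H_2$ on disjoint sets $V_1$ and $V_2$, let
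\[
H_1 \star H_2 := H_1 \cup H_2 \cup \set{v_1v_2}{v_1 \in V_1, \; v_2 \in V_2}.
\]
Its polytope is the \defn{shuffle} of $\triangle_{H_1}$ and $\triangle_{H_2}$ in the sense of~\cite{CP24}. The $2$-blocks of $H_1 \star H_2$ are those of $H_1$, those of $H_2$, and the pairs $v_1v_2$, since such a pair shares at most one node with any other set of this list. Hence a shuffle of tame hypergraphs is tame.

Up to normal equivalence, the \defn{$(m,n)$-multiplihedron} is the shuffle of the nestohedra of all non-empty subsets of $[m]$ and of all intervals of $[n]$. The \defn{$(m,n)$-constrainahedron} is the shuffle of the nestohedra of all intervals of $[m]$ and of all intervals of $[n]$, see~\cite{CP24}.

\begin{corollary}
\label{coro:shuffle}
For $i \in \{1,2\}$, let $\B_i$ be a building set on $V_i$, let $f_i$ be the number of facets of the deformation cone of its nestohedron, and let $w_i := \sum_{B \in \B_i} |B|$, singletons included. The deformation cone of the shuffle of these two nestohedra has $f_1 2^{|V_2|} + f_2 2^{|V_1|} + w_1 w_2$ facets. In particular, this number is
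\begin{itemize}
\item $\binom{m}{2} 2^{m+n-2} + \binom{n}{2} 2^m + m 2^{m-1} \binom{n+2}{3}$ for the $(m,n)$-multiplihedron,
\item $\binom{m}{2} 2^n + \binom{n}{2} 2^m + \binom{m+2}{3} \binom{n+2}{3}$ for the $(m,n)$-constrainahedron.
\end{itemize}
\end{corollary}

\begin{proof}
The cliques are the sets $B_1 \cup B_2$ of size at least two with $B_i \in \B_i \cup \{\varnothing\}$. We count the pairs $(A,T)$ of Corollary~\ref{coro:facets}.

A frame $(uv,S)$ with $u \in V_1$ and $v \in V_2$ has hull $uv$ and is maximal, with core $uv$. The possible spans are the sets $B_1 \cup B_2$ with $u \in B_1 \in \B_1$ and $v \in B_2 \in \B_2$. This gives $w_1w_2$ facets.

For a frame $(uv,S)$ with $u,v \in V_1$, let $P$ be the largest block of $\B_1$ with $uv \subseteq P \subseteq S$. The span is $P \cup (S \cap V_2)$, where $S \cap V_2$ is arbitrary. The cores are the subsets of $S$ containing $P$. A core $K$ which is a clique has $K \cap V_1 = P$, and each pair of $P$ has the same hull in $K$ as in $P$. So the frame is maximal if and only if $\hull_P(uv)$ is a maximal hull of $P$. By Theorem~\ref{thm:diamondFree}, this gives $f_1 2^{|V_2|}$ facets. The case $u,v \in V_2$ is symmetric.

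Finally, Section~\ref{subsec:nestohedra} gives $(f_i,w_i) = \big( \binom{m}{2} 2^{m-2}, m2^{m-1} \big)$ for all subsets of $[m]$, and $(f_i,w_i) = \big( \binom{n}{2}, \binom{n+2}{3} \big)$ for all intervals of $[n]$.
\end{proof}

\subsection{Simplicial deformation cones}

The cone $\DC(\triangle_H)$ is \defn{simplicial} modulo translations when it has exactly $|\K|$ facets. The next statement does not require tameness.

\begin{theorem}
\label{thm:simplicial}
The following are equivalent for any hypergraph $H$:
\begin{enumerate}[(i)]
\item $\DC(\triangle_H)$ is simplicial modulo translations,
\item every clique $K$ has two nodes lying in no hyperedge strictly contained in $K$,
\item the deformations of $\triangle_H$ are the translates of the sums $\sum_{K \in \K} y_K \triangle_K$ with all $y_K \ge 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:maximalHull}, the maximal hulls of the cliques give pairwise distinct facets. Under (i), each clique $K$ therefore has a single maximal hull $\hull_K(uv)$. It contains the hull of every pair of $K$, so it equals $K$. Then $uv$ lies in no hyperedge strictly contained in $K$, which is (ii).

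If $uv \subseteq K$ is as in (ii), then $\I(uv,K) = \{K\}$, so $y_K \ge 0$ is one of the inequalities~\eqref{eq:edge}. Under (ii), the cone is thus contained in the positive orthant of $\R^\K$. It always contains this orthant, which gives (iii). Finally, (iii) clearly implies (i).
\end{proof}

For graphs, condition (ii) says that there is no triangle, as in~\cite{PPP25}. For building sets, it says that every block $P$ with $|\mu(P)| \ge 3$ is elementary, as in~\cite{PPP23}.

\section{Complexity of facet recognition}
\label{sec:hardness}

We finally give a complexity obstruction to facet descriptions, in the spirit of~\cite{KP82}. Two nodes of a hypergraph are \defn{adjacent} if they are distinct and lie in a common hyperedge.

\begin{theorem}
\label{thm:hardness}
Consider the hypergraphs whose hyperedges have at most $3$ nodes and which have no $19$ pairwise adjacent nodes. Given such a hypergraph and a frame, deciding whether the frame is extremal is coNP-complete.
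\end{theorem}

The cliques of these hypergraphs have at most $18$ nodes, so they can be listed in polynomial time. By Lemma~\ref{lem:dual} and Carath\'eodory's theorem, a non-extremal support has a decomposition into at most $|\K|$ strictly smaller supports. Given their frames, this is checked by linear programming. So the problem is in coNP, and it remains to prove hardness.

\subsection{The hypergraph of a formula}

Let $\varphi$ be a 3-CNF formula with $n \ge 1$ clauses, and let $N$ be the set of its $3n$ occurrences of literals. As in the classical reduction to the clique problem~\cite{Kar72}, we use the graph $G$ on $N$ in which two occurrences are joined if they belong to the same clause or are opposite literals. Then $\varphi$ is satisfiable if and only if $G$ has a stable set of size at least $n$, and such a set meets each clause exactly once. Three literals cannot be pairwise opposite, so a complete subgraph of $G$ meets at most two clauses.

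Let $W_1 := \{t_1\} \cup \set{a_i}{i \in N}$, $W_2 := \{t_2\} \cup \set{b_i}{i \in N}$ and $W := W_1 \sqcup W_2$. Let $\Gamma$ be the hypergraph on $W$ with hyperedges
\begin{itemize}
\item $a_ia_j$ for each edge $ij$ of $G$,
\item $b_ib_jb_k$ for each clause $\{i,j,k\}$,
\item $t_1a_i$, $t_2b_i$ and $a_ib_i$ for each $i \in N$.
\end{itemize}
The adjacent pairs between $W_1$ and $W_2$ form a matching. Hence a set of pairwise adjacent nodes of $\Gamma$ is contained in $W_1$, is contained in $W_2$, or is a pair $a_ib_i$. In all cases it has at most $7$ nodes.

Let $\overline W = \set{\bar w}{w \in W}$ be a copy of $W$, let $Z := \{u,v,r_1,r_2\}$ consist of four new nodes, and let $V := Z \sqcup W \sqcup \overline W$. Let $H$ be the hypergraph on $V$ with hyperedges
\begin{itemize}
\item $M_c := uvr_c$, $ur_ct_c$ and $vr_c$, for $c \in \{1,2\}$,
\item $vw\bar w$, $r_1r_2\bar w$, $r_1w$ and $r_2w$, for $w \in W$,
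\item $uw\bar w'$ and $\bar w \bar w'$, for each ordered pair $(w,w')$ of adjacent nodes of $\Gamma$,
\item all hyperedges of $\Gamma$.
\end{itemize}
A set of pairwise adjacent nodes of $H$ has at most $7$ nodes in $W$ and $7$ in $\overline W$, hence at most $18$ nodes. We show that $\I := \I(uv,V)$ is extremal if and only if $\varphi$ is unsatisfiable.

\subsection{The supports contained in $\I$}

For $C \subseteq W$, let $K_C := Z \cup C \cup \overline C$.

\begin{lemma}
\label{lem:cliquesReduction}
The members of $\I$ are $M_1$, $M_2$, and the sets $K_C$ for the cliques $C$ of $\Gamma$. For such a $C$, every pair of $K_C$ other than $uv$, $ur_1$ and $ur_2$ lies in a hyperedge which is contained in $K_C$ and does not contain $uv$.
\end{lemma}

\begin{proof}
Let $K \in \I$. It contains a hyperedge through $uv$, so it contains some $r_c$. If $K \subseteq Z$, then $K = M_c$, since no hyperedge inside $Z$ contains $r_1r_2$. Assume now that $K \not\subseteq Z$. The pairs $vw$ and $v\bar w$ lie only in the hyperedge $vw\bar w$, so $K \ssm Z = C \cup \overline C$ for some non-empty $C \subseteq W$. Let $w \in C$. The pair $r_c\bar w$ lies only in $r_1r_2\bar w$, so $Z \subseteq K$. The pair $u\bar w$ lies only in hyperedges $uw'\bar w$ with $w' \ne w$, so $|C| \ge 2$. Pairs of $W$ lie only in hyperedges of $\Gamma$, so $C$ is a clique of $\Gamma$.

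Conversely, let $C$ be a clique of $\Gamma$, and let $w \ne w'$ range over $C$. The pairs $vr_c$, $r_cw$ and $\bar w\bar w'$ are hyperedges. The pairs $r_1r_2$ and $r_c\bar w$ lie in $r_1r_2\bar w$. The pairs $vw$, $v\bar w$ and $w\bar w$ lie in $vw\bar w$. The pairs $uw$, $u\bar w'$ and $w\bar w'$ lie in $uw\bar w'$. The pair $ww'$ lies in a hyperedge of $\Gamma$ contained in $C$. This proves the second claim. The three remaining pairs lie in $M_1$ or $M_2$, so $K_C$ is a clique.
\end{proof}

For $T \subseteq W$, let $\J(T)$ be the set of all $K_C$ for the cliques $C \subseteq T$ of $\Gamma$.

\begin{lemma}
\label{lem:supportsReduction}
The supports contained in $\I$ are exactly
\begin{itemize}
\item $\J_0(T) := \{M_1,M_2\} \cup \J(T)$ for $T \subseteq W$,
\item $\J_c(T) := \{M_c\} \cup \J(T)$ for $c \in \{1,2\}$ and $T \subseteq W \ssm \{t_c\}$.
\end{itemize}
\end{lemma}

\begin{proof}
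We have $\J_0(T) = \I(uv,K_T)$. If $t_c \notin T$, then $M_c$ is the only hyperedge through $ur_c$ inside $K_T$. So all members of $\I(ur_c,K_T)$ belong to $\I$, and $\I(ur_c,K_T) = \J_c(T)$.

Conversely, consider a support $\I(pq,S) \subseteq \I$. If it contains no $K_C$, it is one of the listed sets with $T = \varnothing$. Otherwise $pq \subseteq K_C \subseteq S$ for some clique $C$ of $\Gamma$. All hyperedges between $pq$ and $S$ contain $uv$, so $pq \in \{uv, ur_1, ur_2\}$ by Lemma~\ref{lem:cliquesReduction}. Let $T := \set{w \in W}{w \in S \text{ and } \bar w \in S}$. If $pq = uv$, the support is $\J_0(T)$. If $pq = ur_c$, then $t_c \notin S$ since $ur_ct_c \notin \I$, and the support is $\J_c(T)$.
\end{proof}

\subsection{Decompositions and satisfiability}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
The hypergraph $H$ is computed from $\varphi$ in polynomial time, so it suffices to prove the following two implications.

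\para{Satisfiable $\Rightarrow$ not extremal}
Let $X \subseteq N$ be a stable set of $G$ meeting each clause. Define
\[
T_1 := W_2 \cup \set{a_i}{i \in X} \qquad \text{and} \qquad T_2 := W_1 \cup \set{b_i}{i \in N \ssm X}.
\]
Then $t_c \notin T_c$ for both values of $c$. A clique of $\Gamma$ inside $W_1$ is contained in $T_2$. It is not contained in $T_1$, since $T_1 \cap W_1$ contains no hyperedge of $\Gamma$. Likewise, a clique inside $W_2$ is contained in $T_1$ and not in $T_2$. Each pair $a_ib_i$ is also contained in exactly one of $T_1$ and $T_2$. Hence $\I = \J_1(T_1) \sqcup \J_2(T_2)$, and $\I$ is not extremal.

\para{Not extremal $\Rightarrow$ satisfiable}
Take a decomposition of $\I$ into strictly smaller parts, each written as in Lemma~\ref{lem:supportsReduction}. For $i \in N$, every part containing $K_{t_1a_i}$ contains $M_2$. The parts containing $K_{t_1a_i}$ and those containing $M_2$ both have total weight $1$. So every part containing $M_2$ contains $K_{t_1a_i}$ for all $i$, and thus has $T \supseteq W_1$. Symmetrically, every part containing $M_1$ has $T \supseteq W_2$. A part $\J_0(T)$ would then be $\J_0(W) = \I$, so there is no such part.

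For $c \in \{1,2\}$, the weights of the parts $\J_c(T)$ therefore sum to $1$, and they define a random subset $T_c$ of $W$. We always have $W_2 \subseteq T_1$ and $W_1 \subseteq T_2$. The coordinate $K_C$ of the decomposition reads
\[
\mathbb{P}(C \subseteq T_1) + \mathbb{P}(C \subseteq T_2) = 1 \qquad \text{for each clique $C$ of $\Gamma$.}
\]
Taking $C = a_ia_j$ shows that $X := \set{i \in N}{a_i \in T_1}$ is always stable in $G$. Taking $C = b_ib_jb_k$ shows that $Y := \set{i \in N}{b_i \notin T_2}$ always meets each clause, so that $|Y| \ge n$. Taking $C = a_ib_i$ gives $\mathbb{P}(i \in X) = \mathbb{P}(i \in Y)$. Summing over $i$, we get $\mathbb{E}|X| = \mathbb{E}|Y| \ge n$. So $G$ has a stable set of size at least $n$, and $\varphi$ is satisfiable.
\end{proof}

\end{document}
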